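\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}

\title{Asymptotic stability of periodic circle patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that periodic circle patterns are orbitally asymptotically stable under Miquel dynamics, with no smallness assumption. If the logarithms of the edge weights of a periodic dimer model are changed by any square-summable amount, then, outside a finite subset of space-time, the evolved face weights are locally close to the isospectral torus of the periodic model. The same holds for every nontrivial cluster transformation of every periodic minimal bipartite graph, including the star-triangle dynamics of resistor networks and of the Ising model. The proof uses a geometric integral of motion, which can be read off from any one corner of the pattern, and a sum rule relating it to a relative entropy of dimer measures.
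\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Miquel dynamics}, introduced in \cite{Ra}, acts on circle patterns with square grid combinatorics by replacing every other circle with the sixth circle of Miquel's theorem. Kenyon, Lam, Ramassamy and Russkikh \cite{KLRR}, and independently Affolter \cite{Af}, showed that the distances between circle centers evolve, up to gauge, like the edge weights of a \emph{dimer model} under urban renewal. Miquel dynamics is thus a nonlinear wave equation in $2+1$ discrete dimensions. In other variables it is the $Y$-system, the octahedron recurrence, or the evolution of weights under domino shuffling \cite{Pr}.

For spatially periodic data the dynamics is well understood. It is a cluster integrable system in the sense of Goncharov and Kenyon \cite{GK}: the spectral curve is conserved, and the weights move on a finite-dimensional \emph{isospectral torus}, where they are given by theta functions \cite{Fo,BCT}. This theory does not say what becomes of a defect in a periodic pattern. A defect might grow, persist as a localized wave, or disperse. Pogrebkov \cite{Po} set up the direct and inverse scattering problems for rapidly decaying data, but we know of no result on long-time nonlinear stability in the plane, even for small perturbations of the regular square grid.

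In this paper we show that defects always disperse. Take any periodic positive edge weights, and multiply them by $e^{v}$, where $v$ is an arbitrary square-summable function on edges. Theorem~\ref{thm:main} says that, for any window size and any precision, the face weights look like a point of the isospectral torus in all but finitely many windows of space-time. For isoradial patterns the torus is a point, and the face weights converge uniformly to those of the unperturbed solution. There is no restriction on the size of $v$, on the period, or on the genus and singularities of the spectral curve. We prove the theorem for the cluster transformations of all periodic minimal graphs. The proof gives no rate of convergence, and in positive genus it does not identify the point of the torus seen in a given window.

The argument has three steps. First, to a finitely supported $v$ we attach a family of circle patterns, indexed by a point $z$ in one half of the unperturbed spectral curve. If $\tau(z)$ is the ratio of two consecutive sides of any face of the graph of centers, then $|\db\tau|/|\Im\tau|$ is the same for all faces and all times. This is a counterpart, for localized perturbations, of the geometric description of the integrals of motion asked for in \cite[Section~5.5]{KLRR}. Second, a sum rule bounds this quantity by a relative entropy of dimer measures, and hence in terms of $\|v\|_2$. Third, the phase of $\db\tau$ oscillates in $z$ at all but boundedly many places, and wherever it oscillates the weights must be close to the isospectral torus.

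Several ideas come from other settings. The $\db$-equation in the spectral parameter goes back to work on the KP-II equation \cite{ABF}. Sum rules, and the identification of limit points as reflectionless, follow the spectral theory of Jacobi matrices \cite{KS,DKS,Re}. For continuous integrable equations in two space dimensions, large-data scattering around the zero solution was proved in \cite{NRT} for the defocusing Davey--Stewartson II equation and in \cite{Ch} for KP-II. For KP-II, see also \cite{Mi} on small perturbations of a line soliton and \cite{HLP} on linear stability of periodic waves. In one space dimension, perturbations of the periodic Toda lattice cause a drift along the isospectral torus \cite{KT}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} recalls the periodic theory and states the main theorem. Section~\ref{sec:patterns} constructs the circle patterns and proves the sum rule. Section~\ref{sec:compact} contains the compactness estimates, and Section~\ref{sec:proof} the proof of the main theorem. Section~\ref{sec:examples} treats the square grid and the star-triangle dynamics. The appendix bounds the relative entropy.

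\section{Background on cluster dynamics and periodic dimers}
\label{sec:background}

\subsection{Cluster transformations}

Let $\Gamma$ be a $\Z^2$-periodic planar bipartite graph whose faces are disks. Positive edge weights $\nu$ define \emph{face weights} $X_f$, the alternating products of $\nu$ around the faces. A real \emph{Kasteleyn matrix} has entries $K_{wb}=\pm\nu_{wb}$, the product of the signs around a face of degree $2k$ being $(-1)^{k+1}$.

A \emph{zigzag path} turns maximally left at white vertices and maximally right at black ones. Each edge $e$ is traversed by a zigzag path $T^+(e)$ from white to black and by a zigzag path $T^-(e)$ from black to white. We say that $e'$ \emph{follows} $e$ at a vertex if a zigzag path arrives there along $e$ and leaves along $e'$. We assume that $\Gamma$ is \emph{minimal}: no zigzag path is closed or uses an edge twice, and no two of them traverse two common edges in the same order. Zigzag paths then have finitely many asymptotic \emph{directions}, and $T^+(e)$ and $T^-(e)$ have different directions.

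We use two local moves and their inverses. \emph{Contraction} removes a vertex of degree $2$ and merges its neighbors, after a gauge change making its two weights equal. \emph{Urban renewal} deletes the edges of a quadrilateral face and inserts a smaller quadrilateral, attached to the old vertices by four legs of weight $1$. If the old weights are $\nu_1,\dots,\nu_4$ in cyclic order, the new edge parallel to the $i$th old one has weight $\nu_{i+2}/(\nu_1\nu_3+\nu_2\nu_4)$. The inverse of an urban renewal is an urban renewal followed by contractions. These moves preserve minimality and carry zigzag paths to zigzag paths \cite{GK}.

A \emph{cluster transformation} is a finite sequence of moves, each performed periodically, together with an identification of the final graph with $\Gamma$ by a periodic isotopy. It acts bijectively on positive face weights, periodic or not, and each new face weight depends continuously on finitely many old ones. Iterating it in both directions gives face weights $X^t$, $t\in\Z$, and a bi-infinite sequence of graphs, which we call \emph{stages}. Consecutive stages differ by one periodic move.

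Let $[T]$ denote the basis vector indexed by the direction of $T$. Define an integer vector $a(x)$ at each vertex $x$ of each stage by the rule
\begin{equation}\label{eq:abel}
a(b)-a(w)=[T^+(e)]+[T^-(e)],\qquad e=wb,
\end{equation}
and by requiring that $a$ be unchanged at vertices which survive a move. This is Fock's discrete Abel map \cite{Fo}, with parallel paths identified. The group $\Z^3$ of translations in space and time acts on the vertices, and it changes $a$ by a homomorphism. We call the transformation \emph{nontrivial} if this homomorphism is injective, that is, if no power of the transformation displaces the zigzag paths as a translation does. These displacements are the invariants used in \cite{GI} to classify cluster transformations.

Miquel dynamics is urban renewal at every other face of the square grid, followed by contractions \cite[Section~5.3]{KLRR}. It moves zigzag paths of opposite directions in opposite ways in the plane, so it is nontrivial.

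\subsection{Periodic weights}

Fix periodic positive weights $\nu^0$ on $\Gamma$, with a periodic real Kasteleyn matrix $K$. We use the following results of Boutillier, Cimasoni and de Tili\`ere \cite[Sections~2--5]{BCT}, which build on \cite{Fo,KO,KOS}.

\smallskip\noindent\textbf{(P1)}
The normalization $\Sigma$ of the spectral curve is a real curve of some genus $g\ge0$, whose real locus consists of $g+1$ ovals $O_0,\dots,O_g$. These cut $\Sigma$ into two halves. We identify one open half $\Sigma^+$ with a bounded plane domain whose boundary consists of circles.

Each zigzag path has an \emph{angle} $\alpha(T)\in O_0$, depending periodically on $T$. The angles of different directions lie in disjoint closed arcs, arranged in the cyclic order of the directions. We call the open arcs between them \emph{gaps}. Let $I_e$ be the arc from $\alpha(T^+(e))$ to $\alpha(T^-(e))$. With the appropriate orientation of $O_0$, the arcs of the edges at any vertex partition $O_0$, up to endpoints. This holds at every stage, the zigzag paths keeping their angles.

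\smallskip\noindent\textbf{(P2)}
Given $\Sigma$ and $\alpha$, Fock's formula defines positive face weights for each $\xi\in\R^g/\Z^g$. They form the \emph{isospectral torus} $\T_0$, which contains the face weights of $\nu^0$. Its image $\T_t$ at time $t$ is the torus defined in the same way by the angles at time $t$.

Each point of these tori comes with real meromorphic $1$-forms $\gamma_{bw}$ on $\Sigma$, one for each black vertex $b$ and white vertex $w$. The matrix $(\gamma_{bw})$ has rank one and is annihilated on both sides by the corresponding Kasteleyn matrix. Away from the angles, the divisor of $\gamma_{bw}$ is $d^\xi(b)+d^\xi(w)$, where each $d^\xi(x)$ consists of one point on each of $O_1,\dots,O_g$. For a fixed $w$, all such divisors occur as $d^\xi(w)$. If $e=wb$ is an edge, $K_{wb}\gamma_{bw}$ has simple poles with residues $\pm1$ at the ends of $I_e$, and no other zeros or poles on $O_0$.

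\smallskip\noindent\textbf{(P3)}
For each $z\in\overline{\Sigma^+}$ other than an angle, $K$ has a real inverse $A_z$, with
\[
dA_z(b,w)=\tfrac1\pi\Im\gamma_{bw}(z),
\]
and there is a probability measure $\mathbb P_z$ on dimer covers such that
\[
\mathbb P_z(w_1b_1,\dots,w_kb_k)=\det\big(K_{w_ib_i}A_z(b_i,w_j)\big)_{i,j\le k}.
\]
For $z\in O_0$ it is concentrated on the cover $\{e:z\in I_e\}$. For $z\in\Sigma^+$, the matrix $A_z$ is obtained by Fourier inversion over the torus $|\lambda_i|=|\lambda_i(z)|$, where $(\lambda_1(z),\lambda_2(z))$ parametrizes the spectral curve.

\subsection{The main result}

Let $v$ be a real function on the edges of $\Gamma$, and let $X^t$ be the evolution of the face weights of $\nu=\nu^0e^v$. Given $\varepsilon,R>0$, call a pair $(f,t)$, consisting of a face and a time, \emph{exceptional} if
\[
\min_{Y\in\T_t}\ \max_{\operatorname{dist}(f,f')\le R}\big|\log (X^t_{f'}/Y_{f'})\big|>\varepsilon .
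\]

\begin{theorem}\label{thm:main}
Consider a nontrivial cluster transformation of a periodic minimal graph, periodic positive weights $\nu^0$, and $\varepsilon,R>0$.
\begin{enumerate}
\item For every $v\in\ell^2$ there are only finitely many exceptional pairs. Their number is bounded on compact subsets of $\ell^2$.
\item If $\|v\|_2$ is small enough, there are none.
\end{enumerate}
\end{theorem}

Contractions do not change face weights, and they act on $v$ by bounded linear maps. We therefore assume that all vertices of $\Gamma$ have degree at least $3$. Intermediate stages may have vertices of degree $2$.

\section{Circle patterns for perturbed weights}
\label{sec:patterns}

In this section $v$ has finite support. We write $\partial,\db$ for the derivatives in $z,\bar z$, so that $\Delta=4\db\partial$.

\subsection{Coulomb gauges}

Fix vertices $b_0,w_0$, and put $F^0(b)=\gamma_{bw_0}/\gamma_{b_0w_0}$ and $G^0(w)=\gamma_{b_0w}/(2\pi i\,dz)$. These are holomorphic on $\Sigma^+$ and satisfy
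\[
KF^0=0,\qquad G^0K=0,\qquad \partial A(b,w)=F^0(b)G^0(w).
\]
The Kasteleyn matrix of $\nu$ is $K+W$, where $W$ has finite support. By (P3),
\begin{equation}\label{eq:D}
D(z):=\det(1+A_zW)=\mathbb E_z\exp\sum_e v_e\one_e ,
\end{equation}
where $\one_e$ indicates that $e$ is in the cover. Thus $D$ is bounded above and below by positive constants, and the real, finitely supported matrix $Q=W(1+AW)^{-1}$ exists for every $z$. Define
\[
A^v=A-AQA,\quad F=(1-AQ)F^0,\quad G=G^0(1-QA),\quad s=\overline{G^0}\,QF^0 .
\]
Then $(K+W)F=0$ and $G(K+W)=0$. Using $dQ=-Q\,(dA)\,Q$, the reality of $A$, and $\partial\log D=G^0QF^0$, we find
\begin{gather}
\partial A^v(b,w)=F(b)G(w),\qquad \db F=-s\bar F,\qquad \db G=-\bar s\,\bar G,\label{eq:dbar}\\
\db\partial\log D=-|s|^2.\label{eq:logD}
\end{gather}
For an edge $e=wb$, let
\[
p_e=(K+W)_{wb}A^v(b,w)=\frac{\partial\log D}{\partial v_e}.
\]
This is the probability of $e$ under the measure $\mathbb P_z^v$ obtained by tilting $\mathbb P_z$ by $\exp\sum v_e\one_e$. On $O_0$ it equals $\one_{I_e}$.

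\begin{lemma}\label{lem:transport}
At every stage there are a real Kasteleyn matrix $K'$ for the evolved weights, functions $F,G$ in its right and left kernels, and real functions $p_e(z)$, with the following properties.
\begin{enumerate}
\item Each $F(b)$ is a finite linear combination, with constant real coefficients, of the initial values of $F$, and likewise for $G$. At a vertex which survives a move, or is merged or split by it, the value changes only by a nonzero real constant factor.
\item Each $p_e$ is a constant plus a finite linear combination of the initial ones, and for $e=wb$,
\[
\omega_e:=\partial p_e=G(w)K'_{wb}F(b).
\]
\item On $O_0$ we have $p_e=\one_{I_e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a contraction, make the two entries $1$ and $-1$ by a real gauge change. The values at the two merged vertices then agree, and we keep $p$ on the remaining edges. For the inverse move, the value at the new vertex of degree $2$ is determined by the kernel equations, and $p$ on the new edges by the condition that it sum to $1$ at each vertex. Property (3) follows from (P1).

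For an urban renewal at a face $w_1b_1w_2b_2$, let $M=(K'_{w_ib_j})$. Call the new vertices $\hat w_i$ (black) and $\hat b_j$ (white). Give the legs the entry $1$ and the edge $\hat b_j\hat w_i$ the entry $-(M^{-1})_{ji}$. The Kasteleyn condition persists because $(M^{-1})_{ji}M_{ij}>0$. The kernel equations hold with $F(\hat w_i)=(MF)_i$ and $G(\hat b_j)=(GM)_j$.

On a leg, let $p$ be the sum of its values on the two deleted edges at that vertex. On $\hat b_1\hat w_1$ put
\[
p=p_{w_2b_2}+\frac{M_{11}M_{22}}{\det M}\Big(1-\sum_{i,j}p_{w_ib_j}\Big),
\]
and proceed symmetrically on the other new edges. Then (2) follows from the identity
\[
-(GM)_1(MF)_1=G(w_2)F(b_2)\det M-M_{11}\,GMF .
\]
By (P1), the arc of a leg is the union of the two arcs it replaces. So the arc of $\hat b_1\hat w_1$ is disjoint from those of $w_1b_1$, $w_1b_2$ and $w_2b_1$. The four old arcs join end to end, so they cover $O_0$ a constant number of times, and this number must therefore be $1$. Applying (P1) at $\hat w_1$, we see that $\hat b_1\hat w_1$ has the arc of $w_2b_2$. This gives (3).
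\end{proof}

By (1), the equations for $\db F$ and $\db G$ in \eqref{eq:dbar} hold at every stage, with the same function $s$.

\subsection{Nondegeneracy}

Let $\cP$ be the set of real functions $u$ on $\Sigma^+$ such that $\partial u=\tilde F\tilde G$, where $\tilde F$ and $\tilde G$ are finite real linear combinations of the $F(b)$ and of the $G(w)$. It contains $cp_e+c'p_{e'}$ whenever $c,c'\in\R$ and $e,e'$ share a vertex.

By \eqref{eq:dbar}, each $u\in\cP$ is a constant plus a combination of entries of $A^v$. So, away from the angles, it is real-analytic up to the boundary and locally constant on the boundary. Moreover
\begin{equation}\label{eq:drift}
\db\partial u=-2\Re\big(s\,\overline{\tilde F}\,\tilde G\big),\qquad\text{and hence}\qquad |\Delta u|\le4|s|\,|\nabla u| .
\end{equation}

Let $\mathbb D$ be the closed topological disk obtained from $\overline{\Sigma^+}$ by collapsing each of $O_1,\dots,O_g$ to a point and replacing each angle by the interval of directions from which it can be approached.

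\begin{lemma}\label{lem:max}
A nonconstant $u\in\cP$ has no local extremum in the interior of $\mathbb D$.
\end{lemma}

\begin{proof}
At points of $\Sigma^+$ this is the strong maximum principle for \eqref{eq:drift}. The function $s$ is bounded near $O_j$ for $j\ge1$. By Hopf's lemma it therefore suffices to show that $\partial u$ vanishes somewhere on $O_j$.

Since $A$ is constant on $O_j$, there are real constants $c_b,c'_w$ such that, on this oval,
\[
2\pi i\,\partial u\,dz=\Big(\sum_b c_bF^0(b)\Big)\Big(\sum_wc'_w\gamma_{b_0w}\Big).
\]
Let $y$ be the point of $d^\xi(b_0)$ on $O_j$. The second factor is regular on $O_j$ and vanishes at $y$. The first is real and regular, except possibly for a simple pole at $y$. If it has this pole, it must change sign again elsewhere on the oval, and the product vanishes there. Otherwise the product vanishes at $y$.
\end{proof}

The next proof adapts the classical argument of Rad\'o and Kneser; compare \cite{Al}.

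\begin{proposition}\label{prop:nondeg}
At every stage and every $z\in\Sigma^+$ we have $0<p_e<1$ and $\omega_e\ne0$. If $e'$ follows $e$ at a vertex of degree at least $3$, then $\Im(\omega_{e'}/\omega_e)\ne0$. At white vertices its sign $\varsigma$ is the same for all vertices, stages, $z$ and $v$.
\end{proposition}

\begin{proof}
We first study the behavior at an angle. Let $\varrho e^{i\phi}$, $0\le\phi\le\pi$, be a local coordinate there. By (P3), each entry of $A$ is a constant, plus a real multiple of $\phi$, plus the imaginary part of a meromorphic function. So a polynomial in these entries is a power of $\varrho$ times a function analytic in $(\varrho,\phi)$ up to $\varrho=0$. If such a polynomial is bounded, it is itself analytic up to $\varrho=0$.

This applies to $D$ and to $Dp_e$ at the initial stage. Hence $\log D$ is analytic up to $\varrho=0$, and by Lemma~\ref{lem:transport} so is every $p_e$ at every stage. In particular $p_e$ is continuous on $\mathbb D$, and $|s|=O(1/\varrho)$ by \eqref{eq:logD}.

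Let $u$ be $p_e$, or a nonzero real combination $cp_e+c'p_{e'}$ with $e,e'$ as in the statement. Letting $\varrho\to0$ in \eqref{eq:drift} gives $|u_{\phi\phi}|\le C|u_\phi|$. Thus $u$ is monotone on each interval which replaces an angle. By Lemma~\ref{lem:transport}(3), $u$ is not constant, and $O_0$ is the union of at most three arcs on each of which $u$ is constant. It follows that every superlevel set of $u$ in $\partial\mathbb D$ is connected. By Lemma~\ref{lem:max}, every superlevel set in $\mathbb D$ is connected, and $0<p_e<1$ on $\Sigma^+$.

Suppose that $\partial u(z_0)=0$ with $z_0\in\Sigma^+$. By \eqref{eq:drift}, the leading Taylor term of $u-u(z_0)$ is a harmonic polynomial of degree at least $2$. So there are four short segments from $z_0$ on which $u-u(z_0)$ has alternating signs. Joining the two positive ones gives a Jordan curve in the interior of $\mathbb D$, contained in $\{u>u(z_0)\}\cup\{z_0\}$. It encloses one of the negative segments, so $u$ has a minimum inside it. This contradicts Lemma~\ref{lem:max}. Hence $\omega_e\neq0$, and $\omega_e,\omega_{e'}$ are linearly independent over $\R$.

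At a white vertex, $I_{e'}$ begins where $I_e$ ends. So $(p_e,p_{e'})$ maps $\partial\mathbb D$ once around the triangle $(1,0),(0,1),(0,0)$, in this order. Its Jacobian has constant sign on $\Sigma^+$, and this sign is the degree of the map. That determines $\varsigma$.
\end{proof}

\subsection{Integrals of motion}

For each $z$, the pair $F,G$ is a Coulomb gauge in the sense of \cite{KLRR}. The numbers $\omega_e$ are the edge vectors of a realization of the dual graph, and
\begin{equation}\label{eq:X}
X_f\ \text{is the alternating product of the $|\omega_e|$ around $f$.}
\end{equation}
The alternating products of the $\omega_e$ themselves are real. So the reflection construction of \cite[Section~3.1]{KLRR} gives a circle pattern with these centers. We will not need the realization to be an embedding.

Let $\mathcal G$ be the Green function of $-\Delta$ in $\Sigma^+$. The relative entropy of $\mathbb P_z$ with respect to $\mathbb P^v_z$ is
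\[
\Lambda_z(v)=\log D(z)-\sum_ev_e\,\mathbb P_z(e).
\]
It is nonnegative and convex in $v$, vanishes for $z\in O_0$, and is constant in $z$ on each of the other ovals. Let $H_z(v)\ge0$ be the harmonic function of $z$ with these boundary values.

\begin{theorem}\label{thm:sumrule}
Let $v$ have finite support. At any stage, let $e'$ follow $e$ at a vertex of degree at least $3$, and put $\tau=\omega_{e'}/\omega_e$. Then $|\db\tau|/|\Im\tau|=2|s|$, so this quantity depends neither on the edges nor on the stage. Moreover
\begin{equation}\label{eq:sumrule}
\Lambda_z(v)=H_z(v)+\int_{\Sigma^+}\mathcal G(z,\cdot)\,\frac{|\db\tau|^2}{(\Im\tau)^2}.
\end{equation}
\end{theorem}

\begin{proof}
At a white vertex, $\tau$ is a real multiple of a ratio $F(b')/F(b)$. Then \eqref{eq:dbar} gives $\db\tau=(\tau-\bar\tau)\,s\overline{F(b)}/F(b)$. At a black vertex use $G$ instead.

The probabilities $\mathbb P_z(e)$ are harmonic in $z$ by (P3), so $-\Delta\Lambda=4|s|^2$ by \eqref{eq:logD}. The function $\Lambda$ is bounded, and continuous up to the boundary away from the angles. Its Riesz decomposition is therefore \eqref{eq:sumrule}.
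\end{proof}

\section{Compactness}
\label{sec:compact}

\subsection{Bounds on the integrals of motion}

Let $\Omega$ be $\Sigma^+$ or a half-disk, and let $\delta$ be the distance to $\partial\Omega$. Call a family of functions $\sigma\ge0$ \emph{tight} if $\int\delta\sigma^2$ is bounded over the family, and $\int_{\delta<y}\delta\sigma^2\to0$ uniformly as $y\to0$.

From now on $\V$ denotes a set of finitely supported functions $v$ which is relatively compact in $\ell^2$.

\begin{proposition}\label{prop:tight}
The functions $|s|$ associated with $v\in\V$ form a tight family, and $\int\delta|s|^2\le C\|v\|_2^2$ for $v\in\V$.
\end{proposition}

\begin{proof}
In the appendix we find a closed disk $U\subset\Sigma^+$ whose normalized area measure $\mu$ satisfies
\begin{equation}\label{eq:entropy}
\int\Lambda_z(v)\,d\mu(z)\le C_B\|v\|_2^2
\end{equation}
for all finitely supported $v$ with $\|v\|_2\le B$. The Green potential $h$ of $\mu$ is comparable to $\delta$. So \eqref{eq:sumrule} gives the stated bound.

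For small $y$, let $\mu_y$ be the exit distribution from $\{h>y\}$ of Brownian motion started from $\mu$. Its Green potential is $\min(h,y)$. By \eqref{eq:sumrule},
\[
4\int\min(h,y)|s|^2=\int\Lambda_z(v)\,d\mu_y-\int H_z(v)\,d\mu .
\]
Both integrals on the right are convex in $v$. Since $\Lambda$ is superharmonic in $z$, both lie between $0$ and $\int\Lambda\,d\mu$. By \eqref{eq:entropy} they are therefore Lipschitz for the $\ell^2$ norm on bounded sets, uniformly in $y$. The left side tends to $0$ with $y$ for each $v$, so it does so uniformly on $\V$.
\end{proof}

\subsection{Three lemmas on the drift inequality}

In the next two lemmas, $(\sigma_n)$ is a tight sequence on $\Omega$, and $u_n$ are smooth real functions with $|\Delta u_n|\le4\sigma_n|\nabla u_n|$. Wherever $|u_n-c|\le B$, we have
\begin{equation}\label{eq:square}
\Delta(u_n-c)^2\ge|\nabla u_n|^2-16B^2\sigma_n^2 .
\end{equation}

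\begin{lemma}\label{lem:interior}
Suppose the $u_n$ are uniformly bounded and have no critical points. Then, along a subsequence, $u_n\to u$ locally uniformly and $\partial u_n\to\partial u$ in $L^p_{\rm loc}$ for all $p<\infty$. If $u$ is not constant, then also $1/\partial u_n\to1/\partial u$ in these spaces.
\end{lemma}

\begin{proof}
By \eqref{eq:square}, $\partial u_n$ is bounded in $L^2_{\rm loc}$. We use the similarity principle \cite{Ve}. Given a domain $\Omega'\Subset\Omega$, let $\kappa_n$ be the Cauchy transform of $\one_{\Omega'}\,\db\partial u_n/\partial u_n$. This function is bounded by $2\sigma_n$, so $\kappa_n$ is bounded in $W^{1,2}_{\rm loc}(\C)$. By Rellich's theorem and Trudinger's inequality, $e^{\pm\kappa_n}$ converge in every $L^p(\Omega')$ along a subsequence.

The functions $e^{-\kappa_n}\partial u_n$ are holomorphic, zero-free, and bounded in $L^1(\Omega')$. A subsequence converges locally uniformly, and by Hurwitz's theorem the limit is zero-free or identically zero. Exhausting $\Omega$ gives the claims on $\partial u_n$. Convergence of $u_n$ follows by taking $p>2$.
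\end{proof}

\begin{lemma}\label{lem:boundary}
Suppose $u_n$ converges locally uniformly to a harmonic function $u$. Let $N\subset\Omega$ be a domain bounded by an open arc or a full circle $J\subset\partial\Omega$, and by a curve in $\Omega$. Suppose the $u_n$ are uniformly bounded on $N$ and extend continuously to $J$ with constant values $c_n\to c$. Then $u$ extends continuously to $J$ with the value $c$.
\end{lemma}

\begin{proof}
Let $\E_n$ be the Green potential of $\sigma_n^2$ in $\Omega$. Along a subsequence the measures $\sigma_n^2$ converge vaguely. By tightness, $\E_n$ then converges as a distribution to the Green potential $\E$ of the limit measure.

Let $\chi$ be the harmonic measure of $\partial N\cap\Omega$ in $N$. By \eqref{eq:square} and the maximum principle, $(u_n-c_n)^2\le C(\E_n+\chi)$ in $N$. For large $C$, the function $((u-c)^2-C\chi)_+$, extended by zero, is subharmonic in $\Omega$ and at most $C\E$. A Green potential has no nonzero nonnegative subharmonic minorant. So $(u-c)^2\le C\chi$ in $N$.
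\end{proof}

Write $B_r^+=\{|z|<r,\ \Im z>0\}$, and let $\Arg$ take values in $(-\pi,\pi]$.

\begin{lemma}\label{lem:normal}
For every $\eta>0$ there are $\eta'>0$ and a probability density $\psi\in C_c^\infty(B_1^+)$ with the following property. Let $u$ be smooth, positive and without critical points in $B_2^+$, continuous on the closure, and zero on the diameter. If $|\Delta u|\le4\sigma|\nabla u|$ and $\int_{B_2^+}\sigma^2\Im z\le\eta'$, then
\[
\int\psi\,|\Arg(i\partial u)|\le\eta .
\]
\end{lemma}

\begin{proof}
Positive harmonic functions on $B_1^+$ which vanish on the diameter satisfy $\partial u(z)=\partial u(0)(1+O(|z|))$ near $0$, with an absolute constant, and $i\partial u(0)>0$. Choose $\psi$ so that all of them have $|\Arg(i\partial u)|\le\eta/2$ on its support.

Suppose the lemma fails for $u_n,\sigma_n$ with $\int\sigma_n^2\Im z\to0$. The Green potentials $\E_n$ of $\sigma_n^2$ in $B_2^+$ tend to $0$ in $L^1_{\rm loc}$. Choose $z_n$ with $|z_n-i/2|\le1/4$ and $\E_n(z_n)\le1$, and normalize $u_n(z_n)=1$.

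We claim that $u_n$ is uniformly bounded on $B_1^+$. Suppose $u_n>L>0$ somewhere in $B_1^+$. As $u_n$ has no interior maximum, $\{u_n>L\}$ contains a curve crossing the half-annulus $1<|z|<2$. Brownian motion from $z_n$ hits any such curve before leaving $B_2^+$ with probability at least an absolute constant $c>0$. Indeed, with probability bounded below it reaches a small disk around $3i/2$. From there it leaves the half-annulus through either prescribed end with probability bounded below, and the curve blocks one of the two ends. Now $\log(1+u_n)+4\E_n$ is nonnegative and superharmonic. Hence $c\log(1+L)\le\log2+4$, which proves the claim.

Apply Lemma~\ref{lem:interior} in $B_1^+$. The limit is harmonic, because $\sigma_n\to0$ in $L^2_{\rm loc}$. It is positive by the normalization, and vanishes on the diameter by Lemma~\ref{lem:boundary}. Since $\partial u_n$ converges in measure, this contradicts the choice of $\psi$.
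\end{proof}

\section{Relaxation to the isospectral torus}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\B$ be the disjoint union of the sets of black vertices of all stages. For finitely supported $v$ and $q\in\B$, Proposition~\ref{prop:nondeg} allows us to define
\[
m_q=\overline{F(q)}/F(q),\qquad r_q=s\,m_q=-\db\log F(q).
\]
The proof rests on two lemmas, which are established in the next two subsections.

\begin{lemma}\label{lem:rigid}
Let $v_n\in\V$, and let $q_n$ be a black vertex on a face $f_n$ of $\Gamma$ at time $t_n$. If $r_{q_n}\to0$ weakly in $L^2_{\rm loc}(\Sigma^+)$, then $(f_n,t_n)$ is not exceptional for $v_n$ when $n$ is large.
\end{lemma}

\begin{lemma}\label{lem:disperse}
Let $\varphi\in C_c^\infty(\Sigma^+)$ and $\beta>0$. The number of $q\in\B$ with $|\int r_q\varphi|\ge\beta$ is bounded uniformly in $v\in\V$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
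Choose test functions $\varphi_1,\varphi_2,\dots$ which determine weak convergence on bounded subsets of $L^2_{\rm loc}(\Sigma^+)$. The $r_q$ form such a bounded set, by Proposition~\ref{prop:tight}. By Lemma~\ref{lem:rigid}, there is a $k$ such that, for $v\in\V$, every black vertex $q$ of an exceptional face has $|\int r_q\varphi_j|\ge1/k$ for some $j\le k$. By Lemma~\ref{lem:disperse}, the number of exceptional pairs is therefore bounded on $\V$.

Given a compact subset of $\ell^2$, take for $\V$ the set of truncations of its elements to balls centered at the origin. Whether a pair is exceptional depends on finitely many values of $v$. So any finite set of pairs which are exceptional for $v$ is exceptional for some truncation of $v$. This proves (1).

If (2) failed, truncation would give finitely supported $v_n\to0$, each having an exceptional pair. They form a relatively compact set, and the associated functions $s$ tend to $0$ in $L^2_{\rm loc}$ by Proposition~\ref{prop:tight}. This contradicts Lemma~\ref{lem:rigid}.
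\end{proof}

\subsection{Reflectionless limits}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We pass to subsequences freely. Only finitely many assignments of angles occur at integer times, so we may assume that the assignment at time $t_n$ does not depend on $n$. After translating by periods, we may also assume that $q_n$ is a fixed vertex $b_0$. A superscript $n$ refers to $v_n$ at time $t_n$. We show that the face weights converge, face by face, to a point of the isospectral torus.

\smallskip\noindent\emph{Step 1: the limits are meromorphic.}
By Lemma~\ref{lem:interior}, $p_e^n\to p_e$ for every edge. The limit is not constant, since otherwise Lemma~\ref{lem:boundary} would give it both boundary values $0$ and $1$. So $\omega_e^n$ and $1/\omega_e^n$ converge in every $L^p_{\rm loc}$.

The ratio $F^n(b)/F^n(b_0)$ is a real multiple of an alternating product of the $\omega_e^n$ along a path. Hence the unimodular functions $m_b^n/m_{b_0}^n$ converge in measure, and $r_b^n\to0$ weakly for every $b$. For $e=wb$, equation \eqref{eq:drift} reads $\db\omega_e^n=-2\Re(r_b^n\omega_e^n)$. It follows that $p_e$ is harmonic.

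By Lemma~\ref{lem:boundary}, $p_e$ equals $\one_{I_e}$ on $O_0$ away from the angles, and is constant on each of the other ovals. It is also bounded. By reflection, $\omega_e\,dz=\partial p_e\,dz$ extends to a meromorphic form on $\Sigma$. Its only poles are simple ones at the ends of $I_e$, with residues $\pm1/2\pi i$, so it has $2g$ zeros. By \eqref{eq:X} the face weights converge, and their limits are the alternating products of the $|\omega_e|$.

\smallskip\noindent\emph{Step 2: the zeros split.}
For any $b,w$, let $\omega_{bw}^n$ be the alternating product of the $\omega_e^n$ along a fixed path from $w$ to $b$, and let $\omega_{bw}$ be its limit. Since $\omega^n_{bw}$ is a real multiple of $F^n(b)G^n(w)$, it equals $\partial u_n$ for some $u_n$ in the class $\cP$ of $v_n$. After adding constants, $u_n$ converges locally uniformly to a harmonic function.

By Lemma~\ref{lem:max}, the $u_n$ are uniformly bounded between $O_j$, $j\ge1$, and a nearby circle in $\Sigma^+$. By Lemma~\ref{lem:boundary} their limit is constant on $O_j$. Therefore $\omega_{bw}\,dz$ has no poles on $O_1,\dots,O_g$.

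The ratios $\omega_{bw}\omega_{b'w'}/(\omega_{bw'}\omega_{b'w})$ are constant. So at each point $y$ of these ovals, the order of $\omega_{bw}$ has the form $k_y(b)+k_y(w)$, and it is nonnegative for all $b,w$. Normalizing $\min_bk_y(b)=0$ makes both terms nonnegative. The divisor of $\omega_{bw}\,dz$ on $O_1\cup\dots\cup O_g$ is thus $d(b)+d(w)$, with $d(b)$ and $d(w)$ effective.

\smallskip\noindent\emph{Step 3: identification.}
Let $e,e'$ be consecutive edges at a vertex. The meromorphic function $\omega_e/\omega_{e'}$ is real on the ovals. It is not constant, because the two forms have different poles. By Proposition~\ref{prop:nondeg} and the open mapping theorem, its imaginary part has a strict sign on $\Sigma^+$.

This function has a zero on each oval. Otherwise its reciprocal would be regular there and, by Hopf's lemma, strictly monotone along a closed curve. Hence every $d(b)$ and every $d(w)$ has a point on each of $O_1,\dots,O_g$. Since $\omega_e\,dz$ has only $2g$ zeros, each of these divisors has exactly one point on each of these ovals, and $\omega_e\,dz$ has no other zeros.

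Two linearly equivalent divisors of this kind are equal. Indeed, a nonzero real holomorphic form has an even number of zeros on each oval and $2g-2$ zeros in all. So it cannot vanish on such a divisor, and the claim follows from the Riemann--Roch theorem.

By (P2), choose $\xi$ with $d^\xi(w_0)=d(w_0)$ for one white vertex $w_0$. Suppose $d=d^\xi$ at one end of an edge $e=wb$. The quotient of $\omega_e\,dz$ by the form $K_{wb}\gamma_{bw}$ belonging to $\xi$ then has as its divisor the value of $d-d^\xi$ at the other end. So $d=d^\xi$ there too, and the quotient is constant. Comparing residues, this constant has modulus $1/2\pi$. By induction this holds for every edge. The $\gamma_{bw}$ cancel in alternating products around faces, so the limiting face weights are those belonging to $\xi$.
\end{proof}

\subsection{Dispersion}

\begin{proof}[Proof of Lemma~\ref{lem:disperse}]
Make $\B$ into a graph as follows. Within a stage, join $b$ to $b'$ if $wb'$ follows $wb$ at a white vertex $w$. Between consecutive stages, join two black vertices if they are the same vertex, or if one arises from the other by merging or splitting. This graph is connected and locally finite, and $\Z^3$ acts on it with finitely many orbits. Since the transformation is nontrivial, the graph distance $\ell$ satisfies
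\begin{equation}\label{eq:qi}
|a(q)-a(q')|_\infty\ge c_0\,\ell(q,q')-C
\end{equation}
for some $c_0>0$. Put $\eta=c_0/2$.

\smallskip\noindent\emph{Step 1: the phase grows linearly.}
Near a point of a gap $J$, use a coordinate in which $\Sigma^+$ is locally the upper half-plane. For small $y$, a fixed subinterval of $J$ carries on the order of $1/y$ disjoint half-disks of radius $2y$. By tightness, the integral of $\delta|s|^2$ over their union is $o(1)$, uniformly on $\V$. So over one of them it is $o(y)$.

Fix $y$ small enough. After rescaling this half-disk to $B_2^+$, Lemma~\ref{lem:normal} applies to whichever of $p_e$ and $1-p_e$ vanishes on $J$, for all edges at all stages. We obtain a probability density $\psi_J\in C_c^\infty(\Sigma^+)$. It depends on $v$, but belongs to a fixed finite set.

Let $e'=wb'$ follow $e=wb$ at a white vertex of degree at least $3$, and put $\tau=\omega_{e'}/\omega_e$. On average with respect to $\psi_J$, the direction of $\tau$ is within $2\eta$ of the negative real axis if $J\subset I_e\cup I_{e'}$, and of the positive real axis otherwise. By Proposition~\ref{prop:nondeg},
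\[
\Big|\int\psi_J\Arg\tau-\varsigma\pi\,\one\{J\subset I_e\cup I_{e'}\}\Big|\le2\eta .
\]
For a direction $\rho$, let $\psi_\rho=\psi_{J^+}-\psi_{J^-}$, where $J^-$ and $J^+$ are the gaps just before and just after the angles of that direction. The arc $I_e\cup I_{e'}$ runs from $\alpha(T^+(e))$ to $\alpha(T^-(e'))$. By \eqref{eq:abel}, $a(b)-a(b')=[T^+(e)]-[T^-(e')]$. Therefore
\begin{equation}\label{eq:step}
\Big|\int\psi_\rho\Arg\tau-\varsigma\pi\big(a_\rho(b)-a_\rho(b')\big)\Big|\le4\eta .
\end{equation}
Here $\tau$ is a real multiple of $F(b')/F(b)$. Along the remaining edges of $\B$, the vector $a$ is unchanged and $F$ changes by a real constant factor.

Sum the functions $\pm\Arg\tau$ along a shortest path from $q$ to $q'$, of length $\ell$. This gives a smooth function $\theta$ with $e^{2i\theta}=m_q\overline{m_{q'}}$. By \eqref{eq:qi} and \eqref{eq:step},
\begin{equation}\label{eq:theta}
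|\theta|\le\pi\ell,\qquad \max_\rho\Big|\int\psi_\rho\,\theta\Big|\ge c_0\ell-C .
\end{equation}

\smallskip\noindent\emph{Step 2: almost orthogonality.}
We claim that $\int|\varphi|^2m_q\overline{m_{q'}}\to0$ as $\ell(q,q')\to\infty$, uniformly on $\V$. Take sequences $v_n,q_n,q_n'$ with $\ell_n\to\infty$. We may assume that the $\psi_\rho$ do not depend on $n$. Let $\Omega'\Subset\Sigma^+$ be a domain containing their supports and that of $\varphi$.

Let $\kappa_n$ be the Cauchy transform of $(r_{q'_n}-r_{q_n})\one_{\Omega'}$. As in Lemma~\ref{lem:interior}, we may assume that it converges in $L^2(\Omega')$. The function $h_n=\theta_n+\Im\kappa_n$ is harmonic in $\Omega'$. By \eqref{eq:theta}, a subsequence of $h_n/\ell_n$ converges locally smoothly to a nonconstant harmonic function $h$. The integral in question is
\[
\int|\varphi|^2e^{-2i\Im\kappa_n}\,e^{2ih_n}.
\]
The amplitude $|\varphi|^2e^{-2i\Im\kappa_n}$ converges in $L^1$. Its limit can be approximated in $L^1$ by smooth functions supported away from the isolated critical points of $h$. For such an amplitude, one integration by parts gives $O(1/\ell_n)$. This proves the claim.

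\smallskip\noindent\emph{Step 3: counting.}
Suppose $q_1,\dots,q_k$ satisfy $|\int r_{q_j}\varphi|\ge\beta$, and that the functions $\varphi m_{q_j}$ have pairwise inner products at most $1/k$ in modulus. For suitable unimodular constants $\zeta_j$,
\[
k\beta\le\int s\sum_j\zeta_j\varphi m_{q_j}\le\|s\|_{L^2(\operatorname{supp}\varphi)}\big(k\|\varphi\|_2^2+k\big)^{1/2}.
\]
By Proposition~\ref{prop:tight}, we can fix $k$ so large that this is impossible for $v\in\V$. By Step 2 there is then an $L$ such that no $k$ of the vertices being counted are pairwise more than $L$ apart. They are therefore covered by $k$ balls of radius $L$.
\end{proof}

\section{The square grid and the star-triangle dynamics}
\label{sec:examples}

Isoradial weights have $g=0$ \cite{KO}, and then each $\T_t$ is a single point. The simplest case is the following.

\begin{corollary}\label{cor:square}
If positive edge weights on the square grid satisfy $\sum_e(\log\nu_e)^2<\infty$, then under Miquel dynamics $\sup_f|X_f^t-1|\to0$ as $t\to\pm\infty$.
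\end{corollary}

\begin{remark}
It is not enough to assume that the initial face weights tend to $1$ at infinity. Run a fixed finitely supported defect backwards for longer and longer times. By Corollary~\ref{cor:square}, this gives finitely supported perturbations of the face weights whose amplitudes tend to $0$. If these are placed far enough apart, the defect reappears at infinitely many times.
\end{remark}

Now consider conductances or ferromagnetic Ising couplings on the triangular lattice. Replace each upward triangle by a star, and then remove each original vertex by a star-triangle move. The result is again a triangular lattice.

On the associated minimal bipartite graphs, this step is a cluster transformation; see \cite{GK} for networks and \cite{Du,KP} for the Ising model. The zigzag paths run along the three families of lines of the medial graph. The step carries the lines of each family across the crossings of the other two, always in the same sense. So it is nontrivial, and Theorem~\ref{thm:main} applies to both models.

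\begin{corollary}
Let $J_c$ be the critical Ising coupling of the triangular lattice. If positive couplings satisfy $\sum_e(J_e-J_c)^2<\infty$, then under the star-triangle dynamics $\sup_e|J^t_e-J_c|\to0$.
\end{corollary}

\begin{proof}
The dimer weights are $1$, $\cos\theta_e$ and $\sin\theta_e$, where $\theta_e\in(0,\pi/2)$ is a smooth, strictly monotone function of $J_e$; see \cite[Section~7]{KLRR}. At $J_c$ they are isoradial and fixed by the dynamics. The coupling $J_e$ is recovered from the face weight $\tan^{\pm2}\theta_e$ of the quadrilateral associated with $e$.
\end{proof}

\noindent{\bf Question:} In positive genus, how does the point of $\T_t$ seen near a face depend on the position of the face and on the time?

\section{Appendix}

We prove \eqref{eq:entropy}. Let $U$ be a small closed disk in $\Sigma^+$ containing no preimage of a node of the spectral curve. For $z\in U$, the torus $|\lambda_i|=|\lambda_i(z)|$ meets the spectral curve in exactly two points. They are conjugate smooth points with nonreal logarithmic slope; see \cite{KOS} and \cite[Section~4.1]{KLRR}. Write $\pm k(z)\in(\R/2\pi\Z)^2$ for their arguments. Since the slope is nonreal, $z\mapsto k(z)$ is a local diffeomorphism.

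By (P3), after conjugation by an exponential gauge, the kernel $K_{wb}A_z(b,w')$ on pairs of edges $wb,w'b'$ is a matrix-valued Fourier multiplier $\mathcal A$. Uniformly in $z\in U$, each entry of its symbol has the form
\begin{equation}\label{eq:symbol}
\sum_\pm c_\pm\frac{\one\{|\zeta_\pm|<r_0\}}{\zeta_\pm}+O(1),\qquad \zeta_\pm=l_\pm(k\mp k(z)).
\end{equation}
Here $r_0$ is a small constant, and $l_\pm:\R^2\to\C$ are real-linear isomorphisms common to all entries.

Put $V=e^v-1$ and $M=\operatorname{sgn}(V)|V|^{1/2}\mathcal A|V|^{1/2}$, so that $D=\det(1+M)$. Write $\|\cdot\|_{S_p}$ for the Schatten norms. The standard bound on regularized determinants \cite[Chapter~9]{Si} gives
\[
\Lambda_z(v)\le\sum_e(V_e-v_e)\,\mathbb P_z(e)+\tfrac12|\tr M^2|+C\|M\|_{S_3}^3 .
\]
For $\|v\|_2\le B$, the first term is at most $C_B\|v\|_2^2$, and $\|V\|_2\le C_B\|v\|_2$.

\smallskip\noindent\emph{The second term.}
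The trace is a quadratic form in $V$. The entries of its symbol at frequency $k'$ are integrals $\int m_1(k)m_2(k+k')\,dk$, where $m_1,m_2$ have the form \eqref{eq:symbol}. Products involving a bounded term contribute $O(1)$.

So do products of two poles of the same sign, which reduce to integrals of $1/(\zeta(\zeta+\zeta_0))$. Indeed, the region $|\zeta|<2|\zeta_0|$ contributes $O(1)$. Outside it the integrand is $\zeta^{-2}+O(|\zeta_0||\zeta|^{-3})$, and $\zeta^{-2}$ integrates to zero on annuli.

Products of poles of opposite signs contribute $O(\log(2+|k'\mp2k(z)|^{-1}))$. The average of this over $z\in U$ is bounded uniformly in $k'$. Hence $\int|\tr M^2|\,d\mu\le C\|V\|_2^2$.

\smallskip\noindent\emph{The third term.}
Each symbol \eqref{eq:symbol} is a product of two functions in weak $L^4$. By H\"older's inequality, the bound $\|M\|_{S_3}\le C\|V\|_2$ then follows from a version of Cwikel's estimate \cite{Cw}: if $P$ is a Fourier multiplier on $\Z^2$ with symbol $m$ in weak $L^4$, and $u\in\ell^4$, then $\|uP\|_{S_6}\le C\|u\|_4$.

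To check this estimate, let $\|u\|_4=1$. Let $u_i$ be the part of $u$ where $2^{-i-1}<|u|\le2^{-i}$. Its support has $16^in_i$ points, with $\sum n_i\le16$. Let $P_j$ be the part of $P$ where $2^{j-1}<|m|\le2^j$, a set of measure at most $C16^{-j}$. The operator $u_iP_j$ has norm at most $2^{j-i}$ and Hilbert--Schmidt norm at most $Cn_i^{1/2}2^{i-j}$. Therefore
\[
\|u_iP_j\|_{S_6}^6\le Cn_i4^{-|i-j|}.
\]
For fixed $j-i$, these operators act between mutually orthogonal subspaces, so the sixth powers of their norms add. Summing over $j-i$ gives the estimate, and completes the proof of \eqref{eq:entropy}.

\end{document}
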